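\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{remark}[prop]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\pack}{\mathrm{pack}}
\newcommand{\xt}{\mathrm{xt}}
\newcommand{\eps}{\varepsilon}

\title{The Distance Geometry of Manifolds with Positive Ricci Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A lower bound on sectional curvature restricts the distances among finitely many points; for example, $\sec\ge1$ forces every triangle to have perimeter at most $2\pi$.
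We determine which restrictions hold on all $n$-manifolds with $\Ric\ge n-1$ when $n$ is unrestricted, and find that Myers' diameter bound is the only one.
A closed Riemannian manifold admits a distance-preserving embedding in such a manifold if and only if it has diameter less than $\pi$ or is a unit sphere.
Every $N$-point metric space of diameter at most $\pi$ embeds with additive error $\delta$ in dimension $O(\delta^{-7}\log N)$, and the dependence on $N$ is optimal.
We also solve, up to absolute constants, the extremal problems for the packing radii and extents of Grove and Markvorsen under a Ricci bound.
In particular, the largest possible separation of $q$ points is $\pi-\Theta(\sqrt{(\log q)/n})$ for $3\le q\le e^n$.
\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:intro}

Much of comparison geometry turns a curvature bound into an inequality between distances.
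For a closed manifold with $\sec\ge1$, Toponogov's theorem supplies many such inequalities.
Every triangle has perimeter at most $2\pi$.
More generally, Grove and Markvorsen~\cite{GM92,GM95} showed that neither the least nor the average distance among $q$ points can exceed its largest value on the unit sphere of the same dimension.
These two maxima, the \emph{packing radius} and the \emph{extent}, also detect topology: an $n$-manifold with $\sec\ge1$ and $n-1$ points at mutual distance greater than $\pi/2$ is diffeomorphic to a sphere~\cite{GW95}.
Gromov~\cite[Section~1.19$_+$]{Gromov} proposed the general problem of describing the finite metric spaces that occur under a given curvature condition.
For a lower bound on sectional curvature, the answer is known for up to five points~\cite{LP24}.

This paper treats the condition $\Ric\ge n-1$, where $n$ is the dimension.
We address two problems.
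\begin{enumerate}
\item Which inequalities between distances hold on every manifold with $\Ric\ge n-1$?
\item How large can the packing radii and extents of such a manifold be? In particular, is the unit sphere still extremal?
\end{enumerate}

Earlier work bears on these problems from three directions.
First, some comparisons survive.
Myers' theorem bounds the diameter by $\pi$, with equality only for the unit sphere~\cite{Cheng}, and the Bishop--Gromov inequality limits the size of a separated set.
Second, approximate forms of Toponogov's theorem hold in each fixed dimension~\cite{AG90,Colding,CC96}.
For instance, if two points are at distance close enough to $\pi$, then every third point lies almost between them.
How close is close enough depends on $n$.
Third, several theorems about the sphere are known to fail.
Anderson~\cite{Anderson} and Otsu~\cite{Otsu} found manifolds with $\Ric\ge n-1$ and diameter nearly $\pi$ that are not spheres, and Aryan~\cite{Aryan} recently showed that higher Laplace eigenvalues can lie below those of the unit sphere.
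We know of no earlier answer to either problem, even for three points.

Our first contribution is a complete answer to problem (1).
We prove that every closed Riemannian manifold of diameter less than $\pi$ embeds, with all distances preserved, in a sphere with $\Ric\ge n-1$ (Theorem~\ref{thm:riemannian}).
The same holds for every finite metric space of diameter less than $\pi$ whose triangle inequalities are strict (Theorem~\ref{thm:finite}).
Thus the closed conditions on $N$ points that hold in every dimension are exactly the consequences of the triangle inequality and Myers' theorem.
The dimension needed is small.
For a fixed additive error, an arbitrary $N$-point space of diameter at most $\pi$ embeds in dimension $O(\log N)$, which is the order already demanded by volume comparison.

Our second contribution answers problem (2) up to absolute constants (Theorem~\ref{thm:packing}).
For $3\le q\le e^n$, the largest possible separation of $q$ points falls short of $\pi$ by an amount of order $\sqrt{(\log q)/n}$.
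The largest possible mean distance between two independent samples from a probability measure falls short of $\pi$ by an amount of order $1/\sqrt n$.
Under $\sec\ge1$, these quantities are at most $2\pi/3$ and $\pi/2$.
The perimeter bound $2\pi$ fails in every dimension $n\ge460$.
We do not decide whether it holds for $3\le n<460$.

All of our examples are warped products of a disc with a sphere of large dimension.
The device of absorbing negative curvature by a sphere whose radius is a concave function goes back to Nabonnand~\cite{Nabonnand}, B\'erard-Bergery~\cite{BB} and Wei~\cite{Wei}; see also~\cite{Lott,PanWei}.
Cones whose cross-sections vary with the radius were used by Colding and Naber~\cite{CN13}.
Two points need further work here.
The concavity must be paid for with almost none of the diameter allowed by Myers' theorem.
Also, the $\binom N2$ distances of a finite space must be stored in a disc of dimension $O(\log N)$ with sectional curvature bounded independently of $N$.

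\paragraph*{Organization.}
Section~\ref{sec:background} fixes notation and lists the results we quote.
Section~\ref{sec:discs} develops the warped product construction.
We prove the embedding theorems in Section~\ref{sec:universality}, and treat packing radii and extents in Section~\ref{sec:packing}.
Section~\ref{sec:conclusion} collects open questions.
Appendix~\ref{app:curvature} contains a curvature estimate.

\section{Background}
\label{sec:background}

Closed manifolds are smooth, connected and of positive dimension.
We write $\Sp^{m-1}\subset\R^m$ for the unit sphere and $g_0$ for its round metric.
Logarithms are natural, and $C$ denotes an absolute constant that may change between occurrences.

\paragraph{Metric spaces and embeddings.}
A map $\iota\colon X\to M$ between metric spaces has \emph{additive error at most $\delta$} if $|d_M(\iota(x),\iota(y))-d_X(x,y)|\le\delta$ for all $x,y\in X$.
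It is \emph{distance-preserving} if this holds with $\delta=0$.
Between Riemannian manifolds, this is much stronger than preserving the lengths of curves.

\begin{defn}[$\delta$-strict space]
A metric space $X$ is \emph{$\delta$-strict} if $d(x,y)+d(y,z)\ge d(x,z)+\delta$ whenever $y\notin\{x,z\}$.
\end{defn}

The case $x=z$ is included, so distinct points of a $\delta$-strict space are at least $\delta/2$ apart.

\paragraph{Packing radii and extents.}
For a compact metric space $M$ and an integer $q\ge2$, put
\[
\pack_q(M)=\frac12\max_{x_1,\dots,x_q}\ \min_{i<j}d(x_i,x_j),
\qquad
\xt_q(M)=\max_{x_1,\dots,x_q}\binom q2^{-1}\sum_{i<j}d(x_i,x_j).
\]
Let $\xt_\infty(M)$ be the supremum of $\iint d(x,y)\,\mu(dx)\,\mu(dy)$ over Borel probability measures $\mu$ on $M$.
Sampling from $\mu$ and averaging over triples give
\begin{equation}\label{eq:xt-monotone}
\xt_\infty(M)\le\xt_q(M)\le\xt_3(M)\qquad(q\ge3).
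\end{equation}

\paragraph{Comparison theorems.}
For $n\ge2$, let $\cR_n$ be the class of closed Riemannian $n$-manifolds with $\Ric\ge n-1$.
Let $M\in\cR_n$.
By the theorems of Myers and Cheng, $\diam(M)\le\pi$, with equality only if $M$ is isometric to $\Sp^n$.
By the Bishop--Gromov inequality, a ball of radius $r$ occupies at least as large a fraction of the volume of $M$ as a ball of radius $r$ does in $\Sp^n$.
See~\cite{Petersen} for these results.

\paragraph{Warped products.}
Let $\varphi$ be a positive smooth function on a Riemannian manifold $(B,g_B)$, and give $B\times\Sp^\ell$ the metric $g_B+\varphi^2g_0$.
For $U$ tangent to $B$ and a unit vector $V$ tangent to $\Sp^\ell$, we have $\Ric(U,V)=0$ and
\begin{equation}\label{eq:warped}
\Ric(U,U)=\Ric_B(U,U)-\ell\,\frac{\nabla^2\varphi(U,U)}{\varphi},
\qquad
\Ric(V,V)=(\ell-1)\frac{1-|\nabla\varphi|^2}{\varphi^2}-\frac{\Delta\varphi}{\varphi},
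\end{equation}
where $\Delta\varphi$ is the trace of $\nabla^2\varphi$; see~\cite[9.106]{Besse}.

\paragraph{Spherical caps.}
For $v\in\Sp^{m-1}$ and $0\le t\le1/2$, the cap $\{x:\langle x,v\rangle\ge t\}$ has normalized measure at most $e^{-mt^2/2}$~\cite[Lemma~2.2]{Ball}.
Choosing points one at a time gives the following two facts.
\begin{enumerate}
\item[(C1)] The sphere $\Sp^{m-1}$ contains at least $e^{m/8}$ points at mutual angles at least $\pi/3$.
\item[(C2)] If $m>20000\log(2N)$, then $\Sp^{m-1}$ contains $N$ vectors whose mutual inner products have absolute value at most $1/100$.
\end{enumerate}

\section{Spheres built from concave discs}
\label{sec:discs}

\subsection{The warping construction}

If $B$ is a closed $m$-disc, then collapsing $\{x\}\times\Sp^\ell$ to a point for every $x\in\partial B$ turns $B\times\Sp^\ell$ into a sphere of dimension $m+\ell$.
We regard $\partial B$ as a subset of this sphere.

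\begin{defn}[Concave disc]
A \emph{concave disc} is a closed Riemannian disc $(B,g_B)$ of dimension $m\ge2$, together with a smooth function $\varphi\ge0$ that vanishes exactly on $\partial B$, such that:
\begin{enumerate}
\item for every $\ell\ge2$, the form $g_B+\varphi^2g_0$ defines a smooth metric on the sphere just described;
\item $\nabla^2\varphi\le-\varphi\,g_B$ and $|\nabla\varphi|^2+\varphi^2\le1$.
\end{enumerate}
We denote the resulting Riemannian sphere by $M(B,\ell)$.
\end{defn}

The model is the round hemisphere with its height function, for which $M(B,\ell)$ is the unit sphere.

\begin{lem}\label{lem:warping}
Let $B$ be a concave disc of dimension $m$, let $\ell\ge2$, and put $n=m+\ell$ and $M=M(B,\ell)$.
\begin{enumerate}
\item[(i)] For $x,y\in\partial B$ we have $d_M(x,y)=d_B(x,y)$.
\item[(ii)] If $\kappa\le n-1$ and $\Ric_B-\ell\,\varphi^{-1}\nabla^2\varphi\ge\kappa\,g_B$ in the interior of $B$, then $\Ric_M\ge\kappa$.
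\end{enumerate}
\end{lem}

\begin{proof}
The projection $M\to B$ is $1$-Lipschitz, and so is the section $B\to M$ given by any point of $\Sp^\ell$.
This proves (i).
In~\eqref{eq:warped}, condition (2) gives $\Ric(V,V)\ge(\ell-1)+m=n-1$, and the hypothesis controls $\Ric(U,U)$.
So (ii) holds away from $\partial B$, and hence everywhere by continuity.
\end{proof}

\subsection{Coning off a metric on the sphere}

The next proposition makes almost any metric on a sphere the boundary of a concave disc.
Only distances near $\pi$ are lost.

\begin{prop}\label{prop:cone}
Let $0<\delta\le1$, $\eta=\delta/10$ and $\lambda=1-\eta$.
Let $m\ge2$, and let $(h_r)_{0\le r\le\pi/2}$ be a smooth family of metrics on $\Sp^{m-1}$ that is nondecreasing in $r$, equals $g_0$ for $r\le\eta/2$, and equals a fixed metric $h$ for $r\ge\eta$.
Suppose that the disc $B$ with metric
\[
g_B=dr^2+\sin^2\!r\;h_r
\]
satisfies $\Ric_B\ge-K$, where $K\ge0$.
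Then for every $n\ge(m+K)/\eta$ there are a sphere $M\in\cR_n$ and a map $\iota\colon\Sp^{m-1}\to M$ such that
\[
d_M(\iota(x),\iota(y))=\lambda\,d_h(x,y)\qquad\text{whenever }\lambda\,d_h(x,y)\le\pi-\delta.
\]
\end{prop}

\begin{proof}
Put $\varphi=\cos r$ and $\ell=n-m\ge2$.
Near $r=0$, the metric $g_B+\varphi^2g_0$ is round.
Near $r=\pi/2$, it is a warped product of $(\Sp^{m-1},h)$ over a round ball of dimension $\ell+1$, with smooth warping function $\sin r$.
So it is smooth.
Clearly $|\nabla\varphi|^2+\varphi^2=1$.
Since $h_r$ is nondecreasing,
\[
\nabla^2r=\tfrac12\,\partial_r(\sin^2\!r\;h_r)\ge\cot r\,(g_B-dr^2),
\]
and therefore $\nabla^2\varphi=-\cos r\,dr^2-\sin r\,\nabla^2r\le-\varphi\,g_B$.
Thus $B$ is a concave disc.
Moreover $\ell-K\ge\lambda n\ge\lambda^2(n-1)$, so Lemma~\ref{lem:warping} gives $\Ric\ge\lambda^2(n-1)$ on $M(B,\ell)$.
Multiplying all distances by $\lambda$ produces $M\in\cR_n$.
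Let $\iota$ be the identification of $\Sp^{m-1}$ with $\partial B$.

Since $\lambda(\pi-2\eta)\ge\pi-\delta$, it remains to show that $d_B(x,y)=d_h(x,y)$ for boundary points with $d_h(x,y)\le\pi-2\eta$.
The induced metric on $\partial B$ is $h$, so $d_B\le d_h$.
A curve from $x$ to $y$ that enters $\{r<\eta\}$ has length greater than $\pi-2\eta$.

Now consider a curve in $\{r\ge\eta\}$.
Let $\alpha(t)$ be the $h$-length of its projection to $\Sp^{m-1}$ up to time $t$.
The curve on $\Sp^2$ with colatitude $r(t)$ and longitude $\alpha(t)$ has the same length as the given one.
It starts and ends on the equator, and its final longitude $\alpha_1$ is at least $d_h(x,y)$.
If $\alpha_1\le\pi$, its length is at least $\alpha_1$.
Otherwise it reaches longitude $\pi$ at some colatitude $r$, and its length is at least $(\pi/2+r)+(\pi/2-r)=\pi$.
In both cases the length is at least $d_h(x,y)$.
\end{proof}

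When $h$ is conformally round, $K$ grows only linearly with the dimension.
The following estimate is proved in Appendix~\ref{app:curvature}.
Norms are taken with respect to $g_0$, and $\|\cdot\|$ is the operator norm.

\begin{lem}\label{lem:conformal}
Let $m\ge3$ and $\Lambda\ge1$.
Let $u$ be a smooth function on $\Sp^{m-1}$ with $0\le u\le\Lambda$, $|\nabla u|\le\Lambda$ and $\|\nabla^2u\|\le\Lambda^2$.
Then there is a family $(h_r)$ as in Proposition~\ref{prop:cone} with $h=e^{2u}g_0$ and $K\le Cm\Lambda^2/\delta^2$.
\end{lem}

\section{Universality}
\label{sec:universality}

We state the two embedding theorems in Section~\ref{ssec:statements}, draw a consequence in Section~\ref{ssec:inequalities}, and give the proofs in Section~\ref{ssec:proofs}.

\subsection{Statement of the embedding theorems}
\label{ssec:statements}

\begin{thm}\label{thm:riemannian}
A closed Riemannian manifold $Y$ admits a distance-preserving embedding in a member of $\bigcup_n\cR_n$ if and only if $\diam(Y)<\pi$ or $Y$ is a unit sphere.
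If $\diam(Y)<\pi$, then for every sufficiently large $n$ the target can be taken to be a sphere in $\cR_n$.
\end{thm}

\begin{thm}\label{thm:finite}
There is an absolute constant $C$ with the following property.
Let $X$ be a metric space with $N\ge2$ points, let $0<\delta\le1$, and let $n\ge C\delta^{-7}\log N$.
\begin{enumerate}
\item[(i)] If $X$ is $\delta$-strict and $\diam(X)\le\pi-\delta$, then $X$ admits a distance-preserving embedding in a sphere in $\cR_n$.
\item[(ii)] If $\diam(X)\le\pi$, then $X$ admits a map with additive error at most $\delta$ to a sphere in $\cR_n$.
\end{enumerate}
\end{thm}

\begin{remark}
Strictness cannot simply be dropped from (i).
The four vertices of a tripod have no distance-preserving embedding in a complete Riemannian manifold, since geodesics do not branch.
\end{remark}

\begin{remark}\label{rmk:optimal}
The factor $\log N$ is necessary.
Let $X$ consist of $N\ge3$ points at mutual distance $\pi$.
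By Lemma~\ref{lem:volume} below, a map from $X$ to a member of $\cR_n$ with additive error at most $\delta\le1$ forces $n\ge\frac14\delta^{-2}\log N$.
\end{remark}

\subsection{Consequence of universality: No further distance inequalities}
\label{ssec:inequalities}

\begin{cor}\label{cor:inequalities}
Fix $N\ge2$.
Consider the matrices $(d_M(x_i,x_j))_{i,j\le N}$, where $M$ ranges over $\bigcup_n\cR_n$ and $x_1,\dots,x_N\in M$.
The closure of this set consists of all pseudometrics on $N$ points with values in $[0,\pi]$.
\end{cor}

\begin{proof}
One inclusion is Myers' theorem.
For the other, identify points at distance zero and let $\delta\to0$ in Theorem~\ref{thm:finite}(ii).
\end{proof}

After rescaling, every finite metric space embeds in a sphere of positive Ricci curvature with bi-Lipschitz distortion arbitrarily close to $1$.
By contrast, spaces of nonnegative sectional curvature satisfy nontrivial bi-Lipschitz inequalities that are uniform in the dimension, such as Markov type~$2$~\cite{Ohta}.

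\subsection{The proofs of the embedding theorems}
\label{ssec:proofs}

By Proposition~\ref{prop:cone}, it suffices to embed the given space in a sphere whose metric dominates $g_0$.
For a Riemannian manifold this is easy.

\begin{lem}\label{lem:tube}
Let $(Y,g)$ be a closed Riemannian manifold of diameter at most $\pi$.
Then $Y$ has a distance-preserving embedding in $(\Sp^{m-1},h)$ for some $m$ and some metric $h\ge g_0$.
\end{lem}

\begin{proof}
Embed $Y$ smoothly in $\Sp^{m-1}$ with positive codimension.
After applying a conformal dilation, we may assume that $g\ge4g_0$ on $TY$.
Let $\rho$ be the $g_0$-distance to $Y$.
Choose $\rho_0\in(0,1)$ so that $U=\{\rho<2\rho_0\}$ is a tubular neighborhood, with nearest-point projection $P\colon U\to Y$.
Write $TU=\mathcal V\oplus\mathcal H$, where $\mathcal V=\ker dP$ and $\mathcal H$ is its $g_0$-orthogonal complement.
Along $Y$ we have $\mathcal H=TY$, so by shrinking $\rho_0$ we can arrange that $P^*g\ge g_0$ on $\mathcal H$.
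Define
\[
h_1(v,v)=(P^*g)(v,v)+(\pi/\rho_0)^2\,g_0(v^{\mathcal V},v^{\mathcal V}).
\]
Then $h_1\ge g_0$ and $h_1\ge P^*g$, and $h_1$ restricts to $g$ on $TY$.
Off $Y$, the gradient of $\rho$ lies in $\mathcal V$, so $h_1\ge(\pi/\rho_0)^2d\rho^2$.

Let $h$ be a convex combination of $h_1$ and $g_0$ that equals $h_1$ on $\{\rho\le\rho_0\}$ and $g_0$ outside a compact subset of $U$.
A curve between points of $Y$ that leaves $\{\rho\le\rho_0\}$ has $h$-length at least $\pi$.
Any other curve is at least as long as its projection to $Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:riemannian}]
Suppose that $\diam(Y)\le\pi-\delta$ with $0<\delta\le1$, and let $\eta,\lambda$ be as in Proposition~\ref{prop:cone}.
Apply Lemma~\ref{lem:tube} to $Y$ with its distances divided by $\lambda$.
Put $h_r=(1-\chi(r))g_0+\chi(r)h$, where $\chi$ increases smoothly from $0$ to $1$ on $[\eta/2,\eta]$.
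The corresponding disc has a lower Ricci bound by compactness, so Proposition~\ref{prop:cone} gives the embedding for all large $n$.

Conversely, suppose that $Y$ embeds in $M\in\cR_n$ with distances preserved.
Then $\diam(Y)\le\pi$.
If equality holds, $M$ is the unit sphere by Cheng's theorem.
The image of $Y$ is a closed totally geodesic submanifold, and hence a great subsphere.
Finally, every unit sphere embeds in a unit sphere of higher dimension.
\end{proof}

For a finite space we need to control both the dimension and the curvature.
We place $N$ balls so that any two overlap but no three do.
Leaving their union is made expensive, and in the overlap of the $i$th and $j$th balls we charge a toll that produces the distance $d_{ij}$.
Near any point at most two balls are involved, so the estimates do not depend on $N$.

\begin{lem}\label{lem:tolls}
Let $0<\delta\le1$, and let $X$ be a $\delta$-strict space with $N\ge2$ points and diameter at most $\pi$.
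Then $X$ has a distance-preserving embedding in $(\Sp^{m-1},e^{2u}g_0)$, where $3\le m\le C\log N$ and $u$ satisfies the hypotheses of Lemma~\ref{lem:conformal} with $\Lambda=C\delta^{-2}$.
\end{lem}

\begin{proof}
Write $X=\{1,\dots,N\}$, with distances $d_{ij}$, and put $a=\delta/10$.
By (C2), for some $3\le m\le C\log N$ there are unit vectors $v_1,\dots,v_N\in\R^{m-1}$ with $|\langle v_i,v_j\rangle|\le1/100$ for $i\ne j$.
Put $x_i=(av_i,\sqrt{1-a^2})\in\Sp^{m-1}$, so that
\[
1.98\,a^2\le|x_i-x_j|^2\le2.02\,a^2\qquad(i\ne j).
\]
Let $\gamma_{ij}$ be the shortest great arc from $x_i$ to $x_j$, and let $L_{ij}$ be its length.
Then $a\le L_{ij}\le\delta/4$.
Define $t_{ij}=d_{ij}-L_{ij}$ for $i\ne j$, and $t_{ii}=0$.
Since $X$ is $\delta$-strict, $t$ is a metric on $X$, bounded by $\pi$.

We use the functions
\[
\xi_i(x)=\frac{|x-x_i|^2}{a^2}=\frac{2(1-\langle x,x_i\rangle)}{a^2},
\qquad
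\sigma_{ij}(x)=\arcsin\Big\langle x,\frac{x_j-x_i}{|x_j-x_i|}\Big\rangle\quad(i\ne j).
\]
Thus $\sigma_{ij}=-\sigma_{ji}$ is the signed distance to the bisector of $x_i$ and $x_j$.
Along $\gamma_{ij}$ it increases at unit speed from $-L_{ij}/2$ to $L_{ij}/2$.
We record three facts.
\begin{enumerate}
\item[(a)] At any point, at most two indices satisfy $\xi_i\le0.65$.
\item[(b)] On $\gamma_{ij}$ we have $\min(\xi_i,\xi_j)\le0.51$, and $\xi_k>1$ for $k\notin\{i,j\}$.
\item[(c)] If $\sigma_{ij}>-a/100$, then $\xi_j<\xi_i+0.03$.
\end{enumerate}
For (a), the sum of the squared distances from a point to the vertices of a Euclidean triangle is at least one third of the sum of the squared sides.
Hence $\xi_i+\xi_j+\xi_k\ge1.98$ for distinct $i,j,k$.

For (b), put $c_0=\cos(L_{ij}/2)$.
Then $c_0^2\ge1-0.505a^2$, and so $c_0\ge1-0.255a^2$.
A point $x\in\gamma_{ij}$ has inner product at least $c_0$ with $x_i$ or $x_j$, which gives the first claim.
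It also has the form $\alpha x_i+\beta x_j$ with $\alpha,\beta\ge0$ and $\alpha+\beta\le1/c_0$.
Therefore $\langle x,x_k\rangle\le(1-0.99a^2)/c_0\le1-0.735a^2$, which gives the second.

Fact (c) follows from the identity $\xi_j-\xi_i=-2a^{-2}|x_j-x_i|\sin\sigma_{ij}$.

\smallskip\noindent\emph{The metric.}
Fix an even smooth function $b_0\ge0$ with support in $(-1,1)$ and integral $1$, and put $b(s)=(100/a)\,b_0(100s/a)$.
Fix smooth functions $\zeta,\vartheta\colon\R\to[0,1]$ such that
\[
\zeta=1\text{ on }(-\infty,0.62],\quad \zeta=0\text{ on }[0.65,\infty),\quad
\vartheta=0\text{ on }(-\infty,0.51],\quad \vartheta=1\text{ on }[0.54,\infty).
\]
Define
\[
T=\sum_{i<j}t_{ij}\,b(\sigma_{ij})\,\zeta(\xi_i)\,\zeta(\xi_j),
\qquad
W=\frac{200}{a}\prod_i\vartheta(\xi_i),
\qquad
F=1+T+W,
\]
and let $u=\log F$ and $h=F^2g_0$.

By (a), near any point at most one term of $T$ is nonzero and at most two factors in $W$ differ from $1$.
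Where $\xi_i\le0.65$, we have $|\nabla\xi_i|\le2/a$ and $\|\nabla^2\xi_i\|\le2/a^2$.
Where $|\sigma_{ij}|\le a/100$, we have $|\nabla\sigma_{ij}|=1$ and $\|\nabla^2\sigma_{ij}\|\le1$.
Hence $F$ is smooth, and
\[
1\le F\le C/a,\qquad|\nabla F|\le C/a^2,\qquad\|\nabla^2F\|\le C/a^3.
\]
The stated bounds on $u$ follow.

\smallskip\noindent\emph{The upper bound on distances.}
By (b) and (c), on $\gamma_{ij}$ we have $W=0$ and $T=t_{ij}\,b(\sigma_{ij})$.
So $\gamma_{ij}$ has $h$-length $L_{ij}+t_{ij}=d_{ij}$.

\smallskip\noindent\emph{The lower bound on distances.}
Put $\Omega_k=\{\xi_k<0.58\}$ and $\Omega=\bigcup_k\Omega_k$.
A curve that starts at $x_i$ and leaves $\Omega$ crosses the region $0.54\le\min_k\xi_k\le0.58$, where $W=200/a$.
Its $h$-length is therefore at least $200(\sqrt{0.58}-\sqrt{0.54})>\pi$.

To handle curves in $\Omega$, fix $i$, put $\Phi(s)=\int_{-\infty}^sb$, and define on $\Omega_k$ the smooth function
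\[
f=t_{ik}+\sum_{l\ne k}(t_{il}-t_{ik})\,\Phi(\sigma_{kl}).
\]
By (c), the $l$th term and its gradient vanish unless $\xi_l<0.61$.
By (a), this happens for at most one $l$ at each point of $\Omega_k$.
Since $\Phi(s)+\Phi(-s)=1$, the formulas on $\Omega_k$ and $\Omega_l$ agree on their intersection.
So $f$ is well defined on $\Omega$, and $f(x_k)=t_{ik}$ for every $k$.

Wherever the $l$th term has nonzero gradient, $\zeta(\xi_k)=\zeta(\xi_l)=1$.
The triangle inequality for $t$ then gives $|\nabla f|\le t_{kl}\,b(\sigma_{kl})\le T$.
Thus $F\ge1+|\nabla f|$ on $\Omega$, and any curve in $\Omega$ from $x_i$ to $x_j$ has $h$-length at least
\[
L_{ij}+|f(x_j)-f(x_i)|=L_{ij}+t_{ij}=d_{ij}.
\]
Hence $i\mapsto x_i$ preserves distances.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
For (i), let $\lambda=1-\delta/10$.
After its distances are divided by $\lambda$, the space $X$ is still $\delta$-strict and has diameter less than $\pi$.
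Apply Lemma~\ref{lem:tolls} to this space.
Lemma~\ref{lem:conformal} gives a family $(h_r)$ with $K\le Cm\delta^{-6}$.
Proposition~\ref{prop:cone} then embeds $X$ in every dimension $n\ge10(m+K)/\delta$, and this threshold is at most $C\delta^{-7}\log N$.

For (ii), put $d'(x,y)=(1-2\delta/\pi)\,d(x,y)+\delta$ for $x\ne y$.
This metric is $\delta$-strict, has diameter at most $\pi-\delta$, and satisfies $|d'-d|\le\delta$.
Now apply (i).
\end{proof}

\section{Packing radii and extents}
\label{sec:packing}

For configurations in which all distances should be large, we can find the correct order of the error as well as the correct order of the dimension.

\begin{thm}\label{thm:packing}
Let $n\ge2$.
\begin{enumerate}
\item[(i)] For every integer $q$ with $3\le q\le e^n$,
\[
\frac12\sqrt{\frac{\log q}{n}}\ \le\ \pi-2\sup_{M\in\cR_n}\pack_q(M)\ \le\ 110\sqrt{\frac{\log q}{n}}.
\]
\item[(ii)] For every $q$ with $3\le q\le\infty$,
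\[
\frac1{4\sqrt n}\ \le\ \pi-\sup_{M\in\cR_n}\xt_q(M)\ \le\ \frac{80}{\sqrt n}.
\]
\end{enumerate}
Both statements remain true if the suprema are restricted to spheres.
\end{thm}

The left-hand inequalities come from the standard volume argument.

\begin{lem}\label{lem:volume}
Let $M\in\cR_n$ contain $q\ge3$ points at mutual distance at least $\pi-2\alpha$, where $0\le\alpha\le1/2$.
Then $\alpha\ge\frac16\sqrt{2\pi/n}$ and $\log q\le15\,n\alpha^2$.
\end{lem}

\begin{proof}
Put $I_n=\int_{-\pi/2}^{\pi/2}\cos^{n-1}s\,ds$.
Since $I_nI_{n+1}=2\pi/n$ and $I_{n+1}\le I_n$, we have $I_n\ge\sqrt{2\pi/n}$.
The open balls of radius $\pi/2-\alpha$ about the given points are disjoint, so the Bishop--Gromov inequality gives
\[
\frac1q\ \ge\ \frac1{I_n}\int_\alpha^{\pi/2}\cos^{n-1}s\,ds.
\]
The right side is at least $1/2-\alpha/I_n$.
As $q\ge3$, we obtain $\alpha\ge I_n/6$, which proves the first claim.

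Next restrict the integral to $[\alpha,2\alpha]$, and use $\cos s\ge e^{-s^2}$ on $[0,1]$.
This gives $1/q\ge\frac16e^{-4n\alpha^2}$.
Since $n\alpha^2\ge\pi/18$, we conclude that $\log q\le\log6+4n\alpha^2\le15\,n\alpha^2$.
\end{proof}

The right-hand inequalities come from one explicit family of metrics.
The disc has negative curvature of size $\eps^{-2}$ within distance about $\eps$ of its center.
We add concavity with the same profile as this negative curvature, which shortens the radius by only $O(\eps)$.

\begin{prop}\label{prop:explicit}
Let $m,\ell\ge2$, put $n=m+\ell$, and let $\eps=\sqrt{8(m-1)/\ell}$.
There are a sphere $M\in\cR_n$ and a map $\iota\colon\Sp^{m-1}\to M$ such that any two points $x,y$ at angle $\theta>0$ satisfy
\[
d_M(\iota(x),\iota(y))\ \ge\ \pi-\Big(\pi+\frac{10}{\theta}\Big)\eps.
\]
\end{prop}

\begin{proof}
For $s\in[0,\pi/2]$, write $t=\sin s$ and $c=\cos s$.
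Define
\[
\omega=\frac{\eps^2}{\eps^2+t^2},\qquad
p=1+\frac{\eps^2}{t^2}\log\Big(1+\frac{t^2}{\eps^2}\Big),\qquad
J=\frac{t\sqrt{\eps^2+t^2}}{\sqrt2\,\eps}.
\]
The function $p$ is smooth and decreasing as a function of $t^2$, and $p(0)=2$.
Moreover $1+\omega\le p\le2$, because $z/(1+z)\le\log(1+z)\le z$.
Let $B$ be the $m$-disc with
\[
g_B=\frac{ds^2}{p}+J^2g_0,\qquad\varphi=\frac{c}{\sqrt{p(1)}}.
\]
Let $r$ be the distance from the center, so that $dr=ds/\sqrt p$.
Primes denote $r$-derivatives.
The coefficients $1/p$, $J^2/t^2$ and $\varphi^2/c^2$ are smooth positive functions of $t^2$.
Also $J'=1$ at $s=0$ and $\varphi'=-1$ at $s=\pi/2$.
Hence $g_B+\varphi^2g_0$ closes up smoothly at both ends.

\smallskip\noindent\emph{Concavity.}
Put $Q=t^2p=t^2+\eps^2\log(1+t^2/\eps^2)$ and $\beta=tJ_t/J=2-\omega$.
We have $t'=\sqrt p\,c$ and $c'=-\sqrt Q$.
Therefore
\[
-\frac{\varphi''}{\varphi}=\frac{Q_t}{2t}=1+\omega,
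\qquad
-\frac{\varphi'J'}{\varphi J}=p\beta\ge(1+\omega)(2-\omega)\ge2.
\]
These are the radial and tangential eigenvalues of $-\varphi^{-1}\nabla^2\varphi$.
Since $\omega\le1$,
\begin{equation}\label{eq:hessian}
\nabla^2\varphi\le-(1+\omega)\,\varphi\,g_B.
\end{equation}
The function $Q-t^2$ is increasing, so $|\nabla\varphi|^2+\varphi^2=(1+Q-t^2)/p(1)\le1$.
Thus $B$ is a concave disc.

\smallskip\noindent\emph{Curvature.}
We have $t''=\frac12p_tc^2-pt\le-pt$ and
\[
\frac{J_{tt}}J=\frac{3\eps^2+2t^2}{(\eps^2+t^2)^2}\le\frac{3\omega}{\eps^2}.
\]
So radial planes have curvature
\[
-\frac{J''}J=-\frac{J_{tt}}J\,pc^2-\frac\beta t\,t''\ \ge\ p\beta-\frac{6\omega}{\eps^2}.
\]
For tangential planes, use $J^{-2}=2\omega/t^2$ and $(1-\omega)/t^2=\omega/\eps^2$ to get
\[
\frac{1-(J')^2}{J^2}
=p\beta^2+\frac{2\omega-p\beta^2}{t^2}
\ \ge\ p\beta^2-\frac{2(1-\omega)(4-\omega)}{t^2}
\ \ge\ p\beta^2-\frac{8\omega}{\eps^2}.
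\]
Hence $\Ric_B\ge(m-1)(1-8\omega/\eps^2)$.
Combining this with~\eqref{eq:hessian} and the choice of $\eps$ gives
\[
\Ric_B-\ell\,\frac{\nabla^2\varphi}\varphi
\ \ge\ \Big(n-1+\omega\Big(\ell-\frac{8(m-1)}{\eps^2}\Big)\Big)g_B=(n-1)\,g_B.
\]
By Lemma~\ref{lem:warping}, $M=M(B,\ell)$ belongs to $\cR_n$.
Let $\iota$ identify $\Sp^{m-1}$ with $\partial B$.

\smallskip\noindent\emph{Distances.}
For $z\ge0$, differentiation in $z$ shows that
\[
\int_0^{\pi/2}\frac{\log(1+z\sin^2s)}{\sin^2s}\,ds=\pi(\sqrt{1+z}-1)\le\pi\sqrt z.
\]
Taking $z=\eps^{-2}$ and using $p^{-1/2}\ge1-(p-1)/2$, we find that the radius $R$ of $B$ satisfies
\begin{equation}\label{eq:radius}
2R\ge\pi-\pi\eps.
\end{equation}

Consider a curve in $B$ between boundary points at angle $\theta$.
Let $r_0,s_0,t_0,J_0$ be the values of $r,s,t,J$ at a point of the curve nearest to the center.
If $t_0=0$, the length is at least $2R$.
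Otherwise $J\ge J_0>0$ along the curve.
Writing $|\dot\psi|$ for its angular speed, the Cauchy--Schwarz inequality bounds its speed below by
\[
J_0|\dot\psi|+\sqrt{1-J_0^2/J^2}\;|\dot r|\ \ge\ J_0|\dot\psi|+(1-J_0^2/J^2)\,|\dot r|.
\]
Its length is therefore at least
\[
J_0\theta+2R-2r_0-2\int_{r_0}^R\frac{J_0^2}{J^2}\,dr.
\]
Since $J/t$ is increasing and $dr\le ds$, the integral is at most $t_0^2\cot s_0\le t_0$.
Also $r_0\le s_0\le\pi t_0/2$ and $J_0\ge t_0^2/(\sqrt2\,\eps)$.
So the length is at least
\[
2R-(\pi+2)t_0+\frac{\theta\,t_0^2}{\sqrt2\,\eps}
\ \ge\ 2R-\frac{\sqrt2\,(\pi+2)^2}{4}\cdot\frac\eps\theta
\ \ge\ 2R-\frac{10\eps}\theta.
\]
The claim follows from~\eqref{eq:radius} and Lemma~\ref{lem:warping}(i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:packing}]
Let $M\in\cR_n$ and put $2\alpha=\pi-2\pack_q(M)$.
Either $2\alpha>1$, or Lemma~\ref{lem:volume} gives $2\alpha\ge2\sqrt{(\log q)/(15n)}$.
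As $\log q\le n$, both alternatives imply the left inequality in (i).

By the same lemma, among any three points of $M$ some pair is at distance at most $\pi-\frac13\sqrt{2\pi/n}$.
The other two distances are at most $\pi$.
So $\pi-\xt_3(M)\ge\frac19\sqrt{2\pi/n}>1/(4\sqrt n)$, and~\eqref{eq:xt-monotone} gives the left inequality in (ii).

For the right inequality in (i), we may assume that $110\sqrt{(\log q)/n}<\pi$.
Put $m=\lceil8\log q\rceil$ and $\ell=n-m$.
Then $m\le9\log q<n/100$, so the parameter in Proposition~\ref{prop:explicit} satisfies $\eps\le8.1\sqrt{(\log q)/n}$.
By (C1), $\Sp^{m-1}$ contains $q$ points at mutual angles at least $\pi/3$.
Their images are at mutual distance at least $\pi-13\eps\ge\pi-110\sqrt{(\log q)/n}$.

For the right inequality in (ii), we may assume that $80/\sqrt n<\pi$, so that $n>600$.
Take $m=3$, which gives $\eps=4/\sqrt{n-3}$.
Push the uniform probability measure on $\Sp^2$ forward by $\iota$.
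The mean of $1/\theta$ over independent pairs is $\frac12\int_0^\pi\theta^{-1}\sin\theta\,d\theta\le\pi/2$.
Hence $\xt_\infty(M)\ge\pi-6\pi\eps\ge\pi-80/\sqrt n$, and~\eqref{eq:xt-monotone} completes the proof.
\end{proof}

\begin{cor}\label{cor:perimeter}
For every $n\ge460$, some sphere in $\cR_n$ contains three points at mutual distance greater than $2\pi/3$.
\end{cor}

\begin{proof}
Take $m=2$ and $\theta=2\pi/3$ in Proposition~\ref{prop:explicit}.
For $n\ge460$ we have $(\pi+15/\pi)\sqrt{8/(n-2)}<\pi/3$.
\end{proof}

\begin{remark}
In a fixed dimension, two points at distance close enough to $\pi$ have every third point almost between them~\cite{CC96}.
Theorem~\ref{thm:packing} with $q=3$ shows that this conclusion can fail completely at distance $\pi-O(n^{-1/2})$.
\end{remark}

Large packing radii also cease to detect the sphere.

\begin{cor}\label{cor:topology}
Let $Y$ be a closed $k$-manifold of positive Ricci curvature, and let $0<\delta\le1$.
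For all sufficiently large $n$, the manifold $\Sp^{n-k}\times Y$ has a metric with $\Ric\ge n-1$ that contains at least $\exp(10^{-5}\delta^2n)$ points at mutual distance at least $\pi-\delta$.
\end{cor}

\begin{proof}
Let $q=\lceil\exp(10^{-5}\delta^2n)\rceil$.
For large $n$, Theorem~\ref{thm:packing} gives a sphere in $\cR_{n-k}$ with $q$ points at mutual distance at least $\pi-\delta/2$.
Multiply its distances by $\sqrt{(n-k-1)/(n-1)}$, which tends to $1$.
Shrink $Y$ until its Ricci curvature is at least $n-1$, and take the Riemannian product.
\end{proof}

In particular, for large $n$ the packing radius sphere theorem of~\cite{GW95} fails under $\Ric\ge n-1$, even if its $n-1$ points are replaced by exponentially many.

\section{Conclusion}
\label{sec:conclusion}

Under a lower bound on sectional curvature, the distances among finitely many points obey strong inequalities that do not involve the dimension.
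Under the corresponding Ricci bound, only the diameter bound remains.
In a given dimension, volume comparison adds a restriction on separated sets, and near the diameter this restriction has the correct order.

Our methods need the dimension to be large, and they leave the following questions open.
\begin{enumerate}
\item What is the least $n$ for which some member of $\cR_n$ contains a triangle of perimeter greater than $2\pi$?
It lies between $3$ and $460$, by Toponogov's theorem for surfaces and Corollary~\ref{cor:perimeter}.
\item Does Theorem~\ref{thm:finite}(ii) hold with $\delta^{-2}$ in place of $\delta^{-7}$?
This would be optimal by Remark~\ref{rmk:optimal}, and Theorem~\ref{thm:packing} proves it for $N$ points at mutual distance $\pi$.
\item For fixed $\theta\in(\pi/2,\pi)$, what is the exponential growth rate in $n$ of the largest $\theta$-separated subset of a member of $\cR_n$?
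\item Does every $N$-point metric space embed with bi-Lipschitz distortion $1+\delta$ in a manifold of nonnegative Ricci curvature and dimension $O_\delta(\log N)$?
Theorem~\ref{thm:finite} gives this when the ratio of the largest to the smallest distance is bounded.
\end{enumerate}

\appendix

\section{The curvature of a conformal cone}
\label{app:curvature}

\begin{proof}[Proof of Lemma~\ref{lem:conformal}]
Let $\eta=\delta/10$.
Choose a smooth nondecreasing function $\chi$ that equals $0$ for $r\le\eta/2$ and $1$ for $r\ge\eta$, with $|\chi'|\le C/\eta$ and $|\chi''|\le C/\eta^2$.
Put $h_r=e^{2\chi(r)u}g_0$.
This family is nondecreasing because $u\ge0$.
We have
\[
g_B=dr^2+e^{2w}g_0,\qquad w=\log\sin r+\chi(r)u.
\]
For $r\le\eta/2$ the metric is round.
For $r\ge\eta/2$, with $\nabla$ denoting derivatives along $(\Sp^{m-1},g_0)$,
\begin{gather*}
e^{-w}\le\frac C\eta,\qquad
|w_r|\le\frac{C\Lambda}\eta,\qquad
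|w_{rr}|\le\frac{C\Lambda}{\eta^2},\\
|\nabla w|\le\Lambda,\qquad
\|\nabla^2w\|\le\Lambda^2,\qquad
|\nabla w_r|\le\frac{C\Lambda}\eta.
\end{gather*}

The level sets of $r$ are umbilic, with principal curvature $w_r$.
Let $U,V$ be $g_0$-orthonormal vectors tangent to a level set.
The Riccati equation, the Gauss equation with the formula for a conformal change of metric, and the Codazzi equation give, respectively,
\begin{align*}
\sec(\partial_r,U)&=-w_{rr}-w_r^2,\\
\sec(U,V)&=e^{-2w}\big(1-\nabla^2w(U,U)-\nabla^2w(V,V)+(Uw)^2+(Vw)^2-|\nabla w|^2\big)-w_r^2,\\
|\Ric_B(\partial_r,e^{-w}U)|&=(m-2)\,e^{-w}|Uw_r|.
\end{align*}
Both sectional curvatures are bounded in absolute value by $C\Lambda^2/\eta^2$.
So $\Ric_B$ is bounded by $Cm\Lambda^2/\eta^2$ on $\partial_r$ and on every unit vector tangent to a level set.
The mixed term obeys the same bound.
Every unit vector is a combination of $\partial_r$ and one unit tangential vector, and hence $\Ric_B\ge-Cm\Lambda^2/\delta^2$.
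\end{proof}

\end{document}
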